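\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bz}{{\bar z}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Cylindrical ends of algebraic hypersurfaces]{Cylindrical ends of algebraic hypersurfaces of constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbosa and do Carmo \cite{BdC} ask whether spheres and round cylinders are the only regular algebraic hypersurfaces of non-zero constant mean curvature in $\R^{n+1}$. We prove this, in all dimensions, for hypersurfaces having at least one end modelled on a cylinder $\R^k\times S^{n-k}$, with arbitrary $k$. The end may approach its model at an arbitrarily slow power rate, and singularities outside it are allowed. Ends modelled on tubes around non-linear cones are not covered, so the question is not settled in full.
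\end{abstract}

\maketitle

\section{Introduction}

Spheres and round cylinders in $\R^{n+1}$ have constant mean curvature and are defined by polynomial equations. No other irreducible real algebraic hypersurfaces of non-zero constant mean curvature are known.

An algebraic hypersurface is called {\it regular} if the gradient of its polynomial does not vanish at its real points. Barbosa and do Carmo \cite{BdC} have proved that there are no other connected regular examples in $\R^3$, and have asked the same question in higher dimensions. Their theorem was extended to globally subanalytic surfaces in \cite{BBCF}, \cite{Sa}. For arbitrary $n$, Perdomo and Tkachev \cite{PT} have excluded cubics (see also \cite{Pe}), and Barreto, Fontenele and Hartmann \cite{BFH} have excluded regular hypersurfaces of odd degree.

The proof in \cite{BdC} has two steps. By the theory of Meeks \cite{Me} and Korevaar, Kusner and Solomon \cite{KKS}, an end of the surface converges exponentially to a Delaunay surface, which in the algebraic case has to be a cylinder. Then the end coincides with this cylinder, because a non-zero algebraic function cannot decay exponentially. For cylinders $\R^k\times S^{n-k}$ with $k\ge 2$ even this second step breaks down: the linearized equation has many algebraic solutions of power decay, obtained by displacing the axis along a harmonic function.

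We carry out the second step for all $n$ and $k$, with no restriction on the degree. The obstruction lies in the complex domain: far along the isotropic normals to the axis, the radius of the end acquires a logarithmic ramification.

\subsection{Main result}
Let $k,m\ge 1$, $n=k+m$, and $\R^{n+1}=\R^k\oplus\R^{m+1}$, with coordinates $x\in\R^k$ and $y\in\R^{m+1}$. Put $r=|x|$. We consider functions of $x$ and $\omega\in S^m$ defined for all large $r$ (for all large positive $x$ if $k=1$). Denote by ${\mathcal S}^a$ the class of smooth functions $\varphi$ all of whose derivatives satisfy $\nabla_x^i\nabla_\omega^j\varphi=O(r^{a-i})$.

A {\it cylindrical end} is a hypersurface which, up to a similarity, has the form
\begin{equation}
y=c(x)+\bigl(1+v(x,\omega)\bigr)\,\omega,\qquad c\in{\mathcal S}^{1-\delta},\quad v\in{\mathcal S}^{-\delta},
\label{end}
\end{equation}
for some $\delta>0$. The mean curvature is understood as the sum of the principal curvatures. If it is constant on (\ref{end}), then it equals $m$.

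\begin{theorem}
\label{main}
If a cylindrical end has constant mean curvature and is contained in an algebraic hypersurface, then it is a part of a round cylinder.
\end{theorem}

Hypersurfaces of constant mean curvature are analytic, so we obtain

\begin{corollary}
A connected regular algebraic hypersurface of constant mean curvature in $\R^{n+1}$ which contains a cylindrical end is a round cylinder. \hfill $\Box$
\end{corollary}

\begin{remark} \rm
The equation can be satisfied algebraically up to any prescribed order. The tube of radius $1$ around the curve $\{(z,z^{-l})\}\subset\C^2$, $|z|\gg1$, $l\geq 1$, is an algebraic cylindrical end of mean curvature $1+O(r^{-2l-4})$.
\end{remark}

\begin{remark} \rm
It is essential that the end is real. In $\C^4$ with independent coordinates $z,\bz,w,\bar w$ and metric $2\,dz\,d\bz+2\,dw\,d\bar w$, the hypersurface $2\bar w(w-f(z))=1$ has mean curvature $1$ for any function $f$.
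\end{remark}

\begin{remark} \rm
We do not prove an analogue of the first step of \cite{BdC}. In higher dimensions one should also expect ends resembling tubes around non-linear minimal cones, cf. \cite{MMP}. Theorem \ref{main} says nothing about them.
\end{remark}

\subsection{A more detailed form of Theorem \ref{main}}
We extend the scalar product bilinearly to $\C^{m+1}$, and call a vector $e$ {\it isotropic} if $e\cdot e=0$.

\begin{theorem}
\label{detail}
Suppose that the end $(\ref{end})$ has constant mean curvature, lies in an algebraic hypersurface, and is not a part of a round cylinder. Then

$1)$ after a translation and a suitable choice of the centres $c(x)$, the function $c$ has an asymptotic expansion whose leading term $c_0\ne0$ is harmonic and homogeneous of an integer degree $\alpha\le-1$; in particular $k\ge2$;

$2)$ for any isotropic vector $e$, the Hessian matrix of the function $e\cdot c_0$ is everywhere nilpotent;

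$3)$ the properties $1)$ and $2)$ imply that $(k,m)=(2,1)$;

$4)$ the case $(k,m)=(2,1)$ is impossible as well.
\end{theorem}

\subsection{Scheme of the proof of Theorem \ref{detail}}
We represent the end as a tube of variable radius $\rho$ around an algebraic approximation of its axis, as is done in \cite{MMP} for tubes around minimal submanifolds. The function $\rho$ expands in negative powers of $r$, with coefficients polynomial in $\omega$. We assign a positive weight to $\omega$; this amounts to letting $\omega$ go to infinity on the complex sphere together with $r$. If $\rho$ is algebraic, then so is the sum of its terms of highest weight. This sum satisfies an ordinary differential equation, which we integrate. A logarithm appears unless the Hessian in statement 2) is nilpotent.

In $\R^4$ a holomorphic axis passes this test. In this case the highest weight is chosen differently, and in the most degenerate situation the logarithm is found two weights below it.

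Statement 1) is proved in section 2, statements 2) and 3) in section 3, and statement 4) in section 4. The hypotheses of Theorem \ref{detail} are assumed throughout.

\section{Geometry of a cylindrical end}

The end is connected and analytic, so it is annihilated by an irreducible polynomial $P$. Moving the centres of the slices $x=\mbox{const}$, we can assume by the implicit function theorem that $v(x,\cdot)$ is $L^2$-orthogonal to the linear functions on $S^m$. These functions form the kernel of the operator $\Delta_\omega+m$.

Denote by ${\mathcal R}$ the ring of formal series $\sum_{j\le j_0}r^j\varphi_j(x/r,\omega)$, where the $j$ are integers and the $\varphi_j$ are complex polynomials. The {\it order} of a series is the greatest $j$ occurring in it. A series of order at most $j$ is denoted by $[j]$.

\begin{lemma}
\label{expan}
After a translation, $c$ and $v$ have asymptotic expansions in ${\mathcal R}$ of negative order. The expansion of $c$ is not zero, and its leading term $c_0$ is harmonic. If $\alpha$ is the degree of $c_0$, then $v=[2\alpha-2]$. For $k=2$ the expansions contain only integer powers of $x_1\pm ix_2$.
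\end{lemma}

\noindent{\it Proof.}
The mean curvature equation has the form
\begin{equation}
(\Delta_\omega+m)v+\Delta_xv+\omega\cdot\Delta_xc=Q .
\label{cart}
\end{equation}
Here $Q$ is an analytic function of $\nabla c$, $\nabla^2c$ and the $2$-jet of $v$. Its Taylor series begins with quadratic terms and has coefficients polynomial in $\omega$.

Suppose that $\nabla c\in{\mathcal S}^{a-1}$, $a<1$. Inverting $\Delta_\omega+m$ in (\ref{cart}) finitely many times, we get $v\in{\mathcal S}^{2a-2}$. Split $v$ into its even and odd parts with respect to $\omega$. By the symmetry $x\mapsto-x$, each monomial of $Q$ contains an even number of derivatives in $x$. Consider a monomial made only of $\nabla c$, $v_{\rm even}$ and derivatives of $v_{\rm even}$ in $\omega$. It is even in $c$, and hence even in $\omega$ by the symmetry $y\mapsto-y$. Therefore each monomial of the odd part of $Q$ contains $\nabla^2c$, a derivative of $v$ in $x$, or $v_{\rm odd}$. The same iteration now gives
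\begin{equation}
v_{\rm odd}\in{\mathcal S}^{2a-3},\qquad \Delta_xc\in{\mathcal S}^{2a-3}.
\label{gain}
\end{equation}

We use two classical facts on the Poisson equation near infinity, cf. \cite{My}. First, if $\varphi\in{\mathcal S}^a$ and $\Delta\varphi\in{\mathcal S}^{b-2}$, then for any $\varepsilon>0$ the function $\varphi$ is the sum of an element of ${\mathcal S}^{b+\varepsilon}$ and finitely many homogeneous harmonic functions of degrees $\le a$. (For $k=2$ we count $\log r$ among those of degree $0$.) Second, $\Delta$ is surjective on the space of finite sums of terms $r^j(\log r)^l\varphi(x/r)$ with polynomial $\varphi$.

By (\ref{gain}) and the first fact, after finitely many steps we find that $c$ is a constant plus a multiple of $\log r$ (absent for $k\ne2$) plus an element of some ${\mathcal S}^a$ with $a<0$. We remove the constant by a translation. In particular $\nabla c\in{\mathcal S}^{-1}$.

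Suppose now that $c$ is a finite sum of terms as above modulo ${\mathcal S}^a$, $a<0$. Applying the previous estimates to the remainders, we see that $v$, $v_{\rm odd}$ and $\Delta_xc$ are finite sums of such terms, polynomial in $\omega$, modulo ${\mathcal S}^{a-2}$, ${\mathcal S}^{a-3}$ and ${\mathcal S}^{a-3}$ respectively. Thus $a$ can be replaced by $a-1+\varepsilon$. This gives complete expansions, possibly containing $L=\log r$. For $k=2$ all these operations keep the exponents of $x_1\pm ix_2$ integer.

The identity $P(x,c+(1+v)\omega)=0$ holds for the formal series. This formal hypersurface has $n$ algebraically independent coordinates. Hence $\nabla P$ does not vanish on it, and is proportional to its formal normal $(0,\omega)+\mbox{(lower terms)}$. Differentiate the identity with respect to $L$, regarded as an independent variable. We obtain that $(0,\partial_Lc+\omega\,\partial_Lv)$ is orthogonal to the normal. So $\omega\cdot\partial_Lc+\partial_Lv=0$ in the highest order in which $L$ occurs. Since $v$ is orthogonal to the linear functions, both summands vanish. Therefore $L$ does not occur at all.

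If the expansion of $c$ is zero, then so is that of $v$. In this case the restriction of $P$ to the cylinder $|y|=1$ decays faster than any power of $r$, and hence vanishes. Then $P$ is proportional to $|y|^2-1$, contrary to our hypothesis. The remaining assertions follow from the above estimates with $a=\alpha$. \hfill $\Box$
\medskip

This proves statement 1) of Theorem \ref{detail}: a homogeneous harmonic function of one variable cannot have negative degree. From now on we work only with formal series.

Let $C(x)$ be a real finite sum of terms $r^j\varphi_j(x/r)$ with leading term $c_0$, and let $Z$ be its graph. Trivialize the normal bundle of $Z$ by projecting the standard frame of $\R^{m+1}$ to it and orthonormalizing. This frame is algebraic. In the resulting polar coordinates $(x,R,\omega)$ around $Z$, our formal hypersurface is given by
$$R=\rho(x,\omega)=1+u(x,\omega),\qquad u\in{\mathcal R},\quad u=[\alpha-1].$$
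The equation $P=0$ shows that $\rho$ is algebraic over the field of rational functions of $x$ and $\omega$.

Adding a term $\varphi$ to $C$ changes $u$ by $-\omega\cdot\varphi$ plus terms of lower order. So, after finitely many such corrections, we can assume that
\begin{equation}
\mbox{the projection of $u$ to the linear functions of $\omega$ is }[3\alpha-20].
\label{norm}
\end{equation}
This projection will be negligible in all the calculations below.

Let $A=A_\omega$ be the shape operator of $Z$ in the normal direction $\omega$. It is linear in $\omega$, and its leading term is the Hessian of $\omega\cdot c_0$, of order $\alpha-2$. Put $\Theta=\det(1-RA)$. The Euclidean metric is $|(1-RA)dx|_Z^2+dR^2+R^2|\nabla^\perp\omega|^2$, with volume density $R^m\Theta$. Taking the divergence of the normalized gradient of $R-\rho$, we write the mean curvature equation as
\begin{equation}
\begin{split}
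m={}&\frac{1}{R^m\Theta}\,\partial_R\frac{R^m\Theta}{W}
-\frac{1}{R^2\Theta}\,\dv_\omega\frac{\Theta\,\nabla_\omega\rho}{W}\\
&-\frac1\Theta\,\dv_Z\frac{\Theta\,(1-RA)^{-2}\nabla_Z\rho}{W},
\end{split}
\label{fermi}
\end{equation}
where
$$W^2=1+R^{-2}|\nabla_\omega\rho|^2+|(1-RA)^{-1}\nabla_Z\rho|^2 .$$
Here the {\it horizontal} derivatives $\nabla_Z$ and $\dv_Z$ are covariant with respect to the Levi-Civita and normal connections of $Z$. The substitution $R=\rho$ is made after all differentiations.

\section{Ramification along isotropic normals}

\subsection{The limit equation}
Let $T$ be a variable, $D=T\,\partial/\partial T$, and let $\Theta_0$ be a polynomial in one variable with $\Theta_0(0)=1$. The {\it limit equation} for a function $\rho(T)$ is obtained from (\ref{fermi}) by deleting all horizontal derivatives, replacing $\Theta$ by $\Theta_0(RT)$, and using the rules
\begin{equation}
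\Delta_\omega\varphi=-\bigl(D^2+(m-1)D\bigr)\varphi,\qquad
\nabla_\omega\varphi\cdot\nabla_\omega\varphi'=-D\varphi\,D\varphi' .
\label{rules}
\end{equation}

\begin{lemma}
\label{ode}
If the limit equation has an algebraic solution $\rho\in 1+T\,\C[[T]]$, then $\Theta_0\equiv1$.
\end{lemma}

\noindent{\it Proof.}
Let $e\neq 0$ be an isotropic vector. The rules (\ref{rules}) hold exactly for functions of $T=e\cdot\omega$ on the complex sphere. Hence the limit equation says that the unit normal $\nu$ of the hypersurface $\eta=\rho(T)\,\omega$ in $\C^{m+1}$ satisfies
\begin{equation}
\dv\nu+\nu\cdot\nabla\log\Theta_0(t)=m,\qquad t=e\cdot\eta=T\rho .
\label{weighted}
\end{equation}
Write this hypersurface as $\eta\cdot\eta=q(t)$. The series $q=\rho^2$ is algebraic in $t$. We have
$$\nu=\frac{\eta-q'e/2}{\sqrt{\eta\cdot\eta-tq'}} .$$
On the hypersurface put $s=e\cdot\nu=t/\sqrt{q-tq'}$. A direct differentiation gives $\dv\nu=t^{1-m}(t^{m-1}s)'$ there. So (\ref{weighted}) becomes
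$$(t^{m-1}\Theta_0\,s)'=m\,t^{m-1}\Theta_0 .$$
Since $s(0)=0$, we get $s=mB/B'$, where $B=\int_0^tt^{m-1}\Theta_0\,dt$. Therefore
\begin{equation}
\Bigl(\frac qt\Bigr)'=-\frac1{s^2}=-\frac1{m^2}\Bigl(\sum_j\frac{m_j}{t-t_j}\Bigr)^2,
\label{res}
\end{equation}
where the $t_j$ are the distinct roots of $B$ and the $m_j$ are their multiplicities.

If $\Theta_0\not\equiv1$, then $B$ has at least two distinct roots. Let $t_1$ be a vertex of their convex hull. The residue of the square in (\ref{res}) at $t_1$ equals $2m_1\sum_{j\ne1}m_j/(t_1-t_j)$. All terms of this sum lie in one open half-plane bounded by a line through $0$, so the residue is not zero. Thus $q/t$ ramifies logarithmically at $t_1$ and is not algebraic. \hfill $\Box$

\subsection{Proof of statement 2)}
\label{limit}
For $m\ge2$, the {\it degree} of a polynomial function on $S^m$ is the least degree of a polynomial representing it. Its leading form is a well-defined function on the irreducible cone of isotropic vectors. For $m=1$, polynomial functions are Laurent polynomials in $T=\omega_1+i\omega_2$, and by the degree we mean the greatest exponent of $T$. This choice corresponds to one of the two isotropic lines; the other one is treated in the same way.

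Put $\tau=2-\alpha$, and assign the {\it weight} $j+\tau d$ to a term of order $j$ and degree $d$. Then $A$ has weight at most $0$, and horizontal derivatives decrease the weight. The operations $\Delta_\omega$ and $\nabla_\omega\varphi\cdot\nabla_\omega\varphi'$ do not increase the total degree, and act on leading forms by the rules (\ref{rules}), where $D$ is the Euler operator.

Expand (\ref{fermi}) in powers of $u$ and $A$. Apart from $-(\Delta_\omega+m)u$, every non-constant term contains $A$, or a horizontal derivative, or at least two factors $u$. So the coefficient of $r^j$ in $(\Delta_\omega+m)u$ is expressed through the terms of $u$ of order greater than $j$. The inversion of $\Delta_\omega+m$ does not increase the degree. By (\ref{norm}) and induction on the order, $u$ has weight at most $0$.

Let $\hat\rho$ be the sum of the leading forms of all terms of weight $0$ in $\rho$. Fix a point $x$ and an isotropic vector $e$, and substitute $\omega=Te$. Then $\hat\rho\in1+T\,\C[[T]]$. The part of weight $0$ of (\ref{fermi}) is the limit equation for $\hat\rho$, with
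$$\Theta_0(t)=\det\bigl(1-t\operatorname{Hess}(e\cdot c_0)(x)\bigr).$$
The part of highest weight of a polynomial relation between $\rho$, $x$ and $\omega$ is a non-zero polynomial relation for $\hat\rho$. It remains non-zero after the substitution of generic $x$ and $e$. By Lemma \ref{ode}, $\Theta_0\equiv1$ for generic $x$ and $e$, and hence for all of them. \hfill $\Box$

\subsection{Proof of statement 3)}
Let $k\ge3$. Isotropic vectors span $\C^{m+1}$, so $w=e\cdot c_0\ne0$ for one of them. By the Kelvin transformation, $w=h/r^{2l+k-2}$, where $h\ne0$ is a harmonic form of some degree $l\ge0$. Since $w$ is harmonic and has nilpotent Hessian,
$$\Delta^2(w^2)=4\operatorname{tr}(\operatorname{Hess}w)^2=0,$$
cf. \cite{Zh}. For any form $g$ of degree $d$ we have
$$\Delta(gr^{-b})=r^{-b}\Delta g+b(b+2-k-2d)\,g\,r^{-b-2}.$$
Applying this twice, starting with $g=h^2$ and $b=4l+2k-4$, we obtain the congruence of polynomials
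$$r^{b+4}\Delta^2(w^2)\equiv b(b+2)\,k(k-2)\,h^2\pmod{r^2}.$$
The polynomial $r^2$ is irreducible and divides no non-zero harmonic polynomial. This is a contradiction.

Let $k=2$ and $z=(x_1+ix_2)/\sqrt2$. Then $c_0=\gamma z^\alpha+\bar\gamma\bz^\alpha$ with $0\ne\gamma\in\C^{m+1}$. Nilpotency means that $(e\cdot\gamma)(e\cdot\bar\gamma)=0$ for all isotropic $e$. For $m\ge2$ this is impossible, because the isotropic cone is irreducible and is not contained in a hyperplane. \hfill $\Box$

\section{The case $(k,m)=(2,1)$}

\subsection{The equation in an isotropic frame}
All our series now consist of monomials $z^p\bz^qT^j$ with integer exponents. Such a monomial has order $p+q$; we call $j$ its {\it mode}. By (\ref{norm}), the modes $\pm1$ of $u$ are negligible.

Write $\omega\cdot C=TF+T^{-1}G$, where $G=\bar F$. Changing the orientation of $\R^2$ if necessary, we can assume that $F$ contains the monomial $z^\alpha$. Then $G$ contains $\bz^\alpha$. Put $F=f+F^*$, where $f(z)$ is the sum of the terms not depending on $\bz$. Let $\beta\le\alpha$ be the order of $F^*$ (equal to $-\infty$ if $F^*=0$). Put $a=f''$, and let $a_0=\mbox{const}\cdot z^{\alpha-2}$ be the leading term of $a$.

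The metric of $Z$ is $2\,dz\,d\bz+4\,dF\,dG$. It has an isotropic frame $e_\pm$ with $e_+\cdot e_-=1$, of the form
\begin{align*}
e_+&=(1+[2\alpha-2])\,\partial_z+[2\alpha-2]\,\partial_\bz,\\
e_-&=(1+[2\alpha-2])\,\partial_\bz+[\alpha+\beta-2]\,\partial_z .
\end{align*}
If $w=(y_1-iy_2)/2$, then one isotropic conormal of $Z$ is proportional to $d(w-F)+[\alpha+\beta-2]\,d(\bar w-G)$. Hence the second fundamental form is $A=TA'+T^{-1}A''$, where
\begin{equation}
\begin{gathered}
A'_{++}=F_{zz}+[3\alpha-4],\qquad A''=\operatorname{Hess}G+[3\alpha-4],\\
A'_{+-}=F_{z\bz}+[\beta+2\alpha-4],\qquad A'_{--}=F_{\bz\bz}+[\beta+2\alpha-4].
\end{gathered}
\label{second}
\end{equation}
The covariant derivatives $\nabla_+$ and $\nabla_-$ preserve modes. They differ from $\partial_z$ and $\partial_\bz$ by operators of relative order at most $2\alpha-2\le-4$. Also
$$\Theta=1-2RA_{+-}+R^2(A_{+-}^2-A_{++}A_{--}).$$

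The equation (\ref{fermi}) contains only first derivatives of $A$. We call a factor in its Taylor expansion {\it small} unless it is $TA'_{++}$ or $T\nabla_+A'_{++}$. Note that $\nabla_-A'_{++}=\nabla_+A'_{+-}$ by the Codazzi equation. Each monomial of the expansion contains equally many indices $+$ and $-$. So each non-constant monomial has a small factor, and collecting those with exactly one we obtain
\begin{equation}
(D^2-1)u=\Delta_Zu+2TA'_{++}\bigl(\nabla_-\nabla_-u+A_{--}\bigr)+2A_{+-}+{\mathcal N},
\label{four}
\end{equation}
where every monomial of ${\mathcal N}$ has at least two small factors.

The balance of indices has one more consequence. When estimating the weight of a monomial, we can add to the weight of each factor $-\theta$ for every index $+$ and $\theta$ for every index $-$, with any fixed $\theta$. We call the results {\it shifted weights}.

\subsection{An axis far from being holomorphic}

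\begin{proposition}
\label{far}
The inequality $\beta\ge\alpha-4$ is impossible.
\end{proposition}

\noindent{\it Proof.}
The terms of (\ref{four}) which are linear in $A$ and free of $u$ have modes $\pm1$. Therefore $u=[2\alpha-4]$. The terms quadratic in $A$ and free of $u$ have even modes, so mode $1$ of (\ref{four}) gives $A'_{+-}=[3\alpha-6]$. If $\beta\ge\alpha-4$, then by (\ref{second}) the order of $F_{z\bz}$ is less than $\beta-2$. Hence the leading part of $F^*$ is $\gamma\bz^\beta$ with $\gamma\ne0$.

Let $\varepsilon$ be a positive infinitesimal, that is, we order the expressions $s+s'\varepsilon$ lexicographically. Give $z$ the weight $1+\varepsilon$, give $\bz$ the weight $1$, and choose the weight of $T$ so that $T^2z^{\alpha-2}\bz^{\beta-2}$ has weight $0$. Take
$$4\theta=\alpha-\beta+(\alpha-2)\varepsilon,$$
so that $|\theta|<1$. Then $TA'_{++}$ and $TA'_{--}$ have shifted weight $0$. The other components of $A$, and both operators $\nabla_\pm$, have negative shifted weights.

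The argument of \S\ref{limit} now applies without change. The series $\rho$ has weight at most $0$. For generic $z$ and $\bz$, its part of weight $0$ is an algebraic solution of the limit equation with
$$\Theta_0(t)=1-\gamma\beta(\beta-1)\,a_0\,\bz^{\beta-2}\,t^2 .$$
This contradicts Lemma \ref{ode}. \hfill $\Box$

\subsection{An almost holomorphic axis}
It remains to consider the case $\beta\le\alpha-5$. Give $z$ and $\bz$ the weight $1$, give $T$ the weight $\tau=4-\alpha$, and take $\theta=1$. The shifted weights of
$$TA'_{++},\quad TA'_{+-},\quad TA'_{--},\quad T^{-1}A''_{--},\quad \nabla_+,\quad\nabla_-$$
are at most $0$, $\tau+\beta-2$, $\tau+\beta$, $2\alpha-4$, $-2$ and $0$ respectively. Those of the other components of $T^{-1}A''$ are less than $2\alpha-4$. By (\ref{four}) and induction on the order, $u$ and all the other small factors have shifted weight at most
$$\sigma=\max(\tau+\beta,\ 2\alpha-4)<0 .$$

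The next lemma shows that the axis cannot be exactly holomorphic.

\begin{lemma}
\label{forced}
The modes $\le0$ of all small factors have shifted weight at most $2\alpha-4$, and
\begin{equation}
F^*=\sum_{3\alpha-6\le l\le\alpha-5}\gamma_l\,\bz^l+\gamma\,z^{2\alpha-3}\bz^{\alpha-3}+[3\alpha-7],\qquad\gamma\ne0 .
\label{axis}
\end{equation}
In particular, $\beta\ge3\alpha-6$ and $\sigma=\tau+\beta$.
\end{lemma}

\noindent{\it Proof.}
Write $u=\sum u_jT^j$. Let $\sigma'\ge2\alpha-4$ be the greatest shifted weight of the modes $\le0$ of small factors. A term of ${\mathcal N}$ of mode $\le1$ contains a small factor of mode $\le0$, so its weight is at most $\sigma+\sigma'<\sigma'$.

The part of $u$ of weight $\sigma'$ has only finitely many negative modes, because $u$ has negative order. For $j\le-2$ its modes satisfy $(j^2-1)u_j=2a_0\,\partial_\bz^2u_{j-1}$ by (\ref{four}). Starting from the lowest one, we see that they all vanish. Mode $0$ of (\ref{four}) now gives $\sigma'=2\alpha-4$ and
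$$u_0=-2a_0G_{\bz\bz}+[2\alpha-5].$$
Then mode $1$, together with (\ref{second}), gives
$$F_{z\bz}=2a_0^2\,\partial_\bz^4G+[3\alpha-9].$$
The leading part of $G$ is harmonic and contains $\bz^\alpha$. So the leading term of the right-hand side is a non-zero multiple of $z^{2\alpha-4}\bz^{\alpha-4}$, and (\ref{axis}) follows by integration. \hfill $\Box$
\medskip

Consider the algebraic series $\psi=u+TF^*$, of weight $\sigma$. In the modes $\ge2$, and modulo terms of weight less than $\sigma-2$, equation (\ref{four}) reads
\begin{equation}
\bigl(D^2-1-2aT\partial_\bz^2\bigr)\psi=2\psi_{z\bz}+{\mathcal N}.
\label{lin}
\end{equation}
Call $q+2j$ the {\it height} of the monomial $z^p\bz^qT^j$. The operator on the left in (\ref{lin}) preserves heights, and $\partial_z\partial_\bz$ decreases them by $1$.

Among the terms of $F^*$ of order $\beta$, let $\lambda z^p\bz^l$ be the one with the greatest $l$. By (\ref{axis}), $l\le-4$. The corresponding term of $\psi$ has height $h=l+2\le-2$.

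\begin{lemma}
\label{nonlin}
All terms of ${\mathcal N}$ of weight $\ge\sigma-2$ have height less than $h-1$.
\end{lemma}

\noindent{\it Proof.}
The weight of ${\mathcal N}$ is at most $2\sigma$, so we can assume that $\sigma\ge-2$. Only the parts of small factors of shifted weight $\ge-2$ contribute to the terms in question. By (\ref{second}) and Lemma \ref{forced}, these terms are products of at least two derivatives of terms of $\psi$ of weight $\ge-2$ and positive mode, and of several factors $aT$ or $a'T$. By the balance of indices, each of the latter factors is accompanied by at least two differentiations in $\bz$. So the height of such a product does not exceed the sum of the heights of the terms of $\psi$ entering it.

We claim that all terms of $\psi$ of weight $\ge-2$ have height $\le h$. By (\ref{axis}), those of mode $1$ are multiples of $T\bz^{l'}$ with $l'\le\beta=l$. For higher modes the claim follows from (\ref{lin}) by induction on the mode, since $h<0$ and the weight of $\psi_{z\bz}$ is less than $-2$. Thus our products have height at most $2h<h-1$. \hfill $\Box$

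\begin{lemma}
\label{alg}
The sum of the terms of $\psi$ of weight $\sigma-2$ and height $h-1$ is algebraic over $\C(z,\bz,T)$.
\end{lemma}

\noindent{\it Proof.}
The part of highest weight of an algebraic series is algebraic, as in \S\ref{limit}. Subtracting it and repeating, we see that the parts of $\psi$ of weights $\sigma$, $\sigma-1$ and $\sigma-2$ are algebraic.

Each of these three parts contains only finitely many heights. Indeed, it has finitely many terms of mode $\le1$. Its higher modes are determined by (\ref{lin}) through a height-preserving recursion, whose right-hand side is a differential polynomial in the parts of greater weight. So the assertion follows by descending induction on the weight.

The operator $\bz\partial_\bz+2D$ multiplies each monomial by its height. Hence a suitable polynomial in this operator extracts the terms of height $h-1$, and it preserves algebraicity. \hfill $\Box$

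\begin{proposition}
\label{near}
The inequality $\beta\le\alpha-5$ is impossible.
\end{proposition}

\noindent{\it Proof.}
We calculate the series from Lemma \ref{alg}. Define $\Phi_l(\xi)=\sum_{i\ge0}c_{l,i}\,\xi^i$ by
$$c_{l,0}=1,\qquad i(i+2)\,c_{l,i}=2(l-2i+2)(l-2i+1)\,c_{l,i-1}.$$
For any $\varphi(z)$, the series $T\varphi(z)\,\bz^l\,\Phi_l(aT/\bz^2)$ is annihilated by the operator on the left in (\ref{lin}). Its derivative in $\bz$ equals $l\,T\varphi(z)\,\bz^{l-1}\Phi_{l-1}(aT/\bz^2)$. Since $l\le-4$, we have
\begin{equation}
c_{l-1,i}=\frac{2^{i+1}(2i-l)!}{(-l)!\ i!\,(i+2)!}=2^i\binom{2i}{i}\,\Pi(i),
\label{coef}
\end{equation}
where $\Pi$ is a polynomial of degree $d=-l-2$. So $\Phi_{l-1}=\Pi(\xi\partial_\xi)(1-8\xi)^{-1/2}$ is an algebraic function.

Put $\xi=a_0T/\bz^2$. By (\ref{lin}), the part of $\psi$ of weight $\sigma$ and height $h$ equals $\lambda Tz^p\bz^l\Phi_l(\xi)$. The operator $2\partial_z\partial_\bz$ takes it to
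$$2\lambda l\,Tz^{p-1}\bz^{l-1}\sum_i\bigl(p+i(\alpha-2)\bigr)c_{l-1,i}\,\xi^i .$$
By Lemma \ref{nonlin}, this is the entire right-hand side of (\ref{lin}) in height $h-1$ and weights $\ge\sigma-2$. Solving (\ref{lin}) mode by mode, we find that in this range the positive modes of $\psi$ are given by
\begin{equation}
T\varphi(z)\,\bz^{l-1}\Phi_{l-1}(aT/\bz^2)+2\lambda l\,Tz^{p-1}\bz^{l-1}\,\Psi(\xi).
\label{sol}
\end{equation}
Here $\varphi$ is a Laurent polynomial determined by mode $1$ of $\psi$, and
$$\Psi(\xi)=\sum_{i\ge1}c_{l-1,i}\,S_i\,\xi^i,\qquad S_i=\sum_{j=1}^i\frac{p+j(\alpha-2)}{j(j+2)} .$$

The first summand in (\ref{sol}) is algebraic, and hence so is its part of weight $\sigma-2$. The second summand is homogeneous of this weight. The modes $\le0$ of $\psi$ contribute only finitely many monomials to it. So by Lemma \ref{alg} the function $\Psi$ is algebraic.

On the other hand, $S_i\sim(\alpha-2)\log i$ with $\alpha-2\ne0$. By (\ref{coef}), the coefficients of $\Psi$ are asymptotic to a non-zero multiple of $8^i\,i^{d-1/2}\log i$. Therefore, as $\xi$ increases to $1/8$,
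$$\Psi(\xi)\sim\mbox{const}\cdot(1-8\xi)^{-d-1/2}\log(1-8\xi),\qquad\mbox{const}\ne0 .$$
This is incompatible with the existence of a Puiseux expansion at $\xi=1/8$ (a standard transcendence test, see \cite{Fl}). \hfill $\Box$
\medskip

Propositions \ref{far} and \ref{near} give statement 4) of Theorem \ref{detail}. Statements 3) and 4) together show that no end satisfies the hypotheses of that theorem, which proves Theorem \ref{main}. \hfill $\Box$

\end{document}
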